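\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\zbar}{\overline{z}}
\DeclareMathOperator{\sign}{sign}

\title{An elementary proof of the Singular Value Decomposition of the geodesic X-ray transform on disks of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Singular Value Decomposition, due to Mishra and Monard, of the geodesic X-ray transform on the unit disk with a metric of constant curvature $4\kappa$, $\kappa\in(-1,1)$. A first integral of the geodesic equation turns geodesics into chords. Along a chord, the generating function of the Zernike polynomials is the reciprocal of an affine function, so its integral is a logarithm. The Taylor coefficients of that logarithm give the transforms of all the Zernike polynomials, and their orthogonality and norms then follow from Fubini's theorem. The range characterizations are recovered as a consequence.
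\end{abstract}

\section{Introduction}

This article concerns the geodesic X-ray transform on the closed unit disk $M$, endowed with the metric
\begin{align*}
    g_\kappa = c_\kappa^{-2}\,|dz|^2, \qquad c_\kappa(z) := 1+\kappa|z|^2, \qquad \kappa\in(-1,1),
\end{align*}
of curvature $4\kappa$ and volume form $dVol_\kappa = c_\kappa^{-2}\,dA$, where $dA$ is Lebesgue measure. In fan-beam coordinates, the inward boundary $\partial_+SM$ is $\Sm^1_\beta\times[-\pi/2,\pi/2]_\alpha$, with measure $d\Sigma^2 = (1+\kappa)^{-1}d\beta\,d\alpha$. The point $(\beta,\alpha)$ labels the unit-speed geodesic $\gamma_{\beta,\alpha}$ issued from $e^{i\beta}$ with velocity $(1+\kappa)e^{i(\beta+\pi+\alpha)}$. If $\tau(\beta,\alpha)$ is its exit time, the transform reads
\begin{align*}
    I_0f(\beta,\alpha) := \int_0^{\tau(\beta,\alpha)} f(\gamma_{\beta,\alpha}(t))\,dt.
\end{align*}

For $\kappa=0$, the Singular Value Decomposition (SVD) of $I_0$ is classical \cite{Cormack,Marr,Davison,Louis,KB,Xu}, and is usually obtained from the theory of orthogonal polynomials or of Bessel functions. For general $\kappa$ it was found by Mishra and Monard \cite[Theorem 2]{MM}. They diagonalize two boundary operators to locate the range, and backproject the resulting functions through an analysis of the footpoint map. They then recognize the Zernike polynomials from a Cauchy--Riemann system and import their orthogonality from \cite{KB}. Later treatments \cite{Monard20,MMZ} derive the Euclidean SVD from intertwining second-order differential operators and carry it over by diffeomorphisms. One can also pass to $\kappa\neq0$ through the projective equivalence of constant curvature spaces. It was applied to Radon transforms by Berenstein, Casadio Tarabusi and Kurusa \cite{BCK}, and to the SVD on the Poincar\'e disk by Eptaminitakis, Monard and Zou \cite{EMZ}. That route still requires the Euclidean SVD as an input.

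The proof below replaces both the geometric and the Euclidean inputs by direct calculations of a few lines each. It involves no adjoint, no parameterization of the curved geodesics, and no distinction between the signs of $\kappa$. Nothing is assumed about the Zernike polynomials besides their definition. Apart from calculus, it uses only the completeness of Fourier series and the Weierstrass approximation theorem.

\paragraph{Main results.} Set
\begin{gather*}
    \lambda := \frac{1-\kappa}{1+\kappa}, \qquad \sk(\alpha) := \tan^{-1}(\lambda\tan\alpha), \\
    w_\kappa(z) := \frac{1+\kappa|z|^2}{1-\kappa|z|^2}, \qquad \Phi(z) := \frac{(1-\kappa)z}{1-\kappa|z|^2}.
\end{gather*}
For $0\le k\le n$, the Zernike polynomials in the convention of \cite[Eq.~(4.3)]{KB} are
\begin{align}
    Z_{n,k}(z) := \sum_{j=0}^{\min(k,n-k)} \binom{k}{j}\binom{n-k}{j}(1-|z|^2)^j\,z^{n-k-j}(-\zbar)^{k-j}.
    \label{eq:Z}
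\end{align}
For $n\ge0$ and $k\in\Zm$, let
\begin{align*}
    G_n(\alpha) &:= e^{i(n+1)\alpha}+(-1)^ne^{-i(n+1)\alpha}, \\
    \psi_{n,k}(\beta,\alpha) &:= \frac{(-1)^n}{4\pi}e^{i(n-2k)(\beta+\alpha)}G_n(\alpha).
\end{align*}
The singular functions of \cite{MM} are $Z^\kappa_{n,k} := \U Z_{n,k}$ and $\psi^\kappa_{n,k} := \T\psi_{n,k}$, where
\begin{align*}
    \U F := \sqrt\lambda\ w_\kappa\,(F\circ\Phi), \qquad \T u(\beta,\alpha) := \sqrt{\sk'(\alpha)}\ u(\beta,\sk(\alpha)).
\end{align*}
Finally, let $\Sc_A(\beta,\alpha) := (\beta+\pi+2\sk(\alpha),-\alpha)$, and let $\V_+$ be the space of $u\in L^2(\partial_+SM,d\Sigma^2)$ with $u\circ\Sc_A=u$. Our goal is the following theorem, in which hats denote normalized vectors.

\begin{theorem}[{\cite[Theorem 2]{MM}}]\label{thm:main}
Let $\kappa\in(-1,1)$. The families $\{Z^\kappa_{n,k}\}_{0\le k\le n}$ and $\{\psi^\kappa_{n,k}\}_{n\ge0,\,k\in\Zm}$ are orthogonal bases of $L^2(M,w_\kappa\,dVol_\kappa)$ and $\V_+$ respectively, with
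\begin{align}
    \|Z^\kappa_{n,k}\|^2 = \frac{\pi}{(1-\kappa^2)(n+1)}, \qquad \|\psi^\kappa_{n,k}\|^2 = \frac{1}{4(1+\kappa)}.
    \label{eq:norms}
\end{align}
Every $f\in w_\kappa L^2(M,w_\kappa\,dVol_\kappa)$ has a unique expansion $f = w_\kappa\sum_{0\le k\le n}f_{n,k}\widehat{Z^\kappa_{n,k}}$, with square-summable coefficients $f_{n,k} = (f,\widehat{Z^\kappa_{n,k}})_{L^2(M,dVol_\kappa)}$, and
\begin{align*}
    I_0f = \sum_{n\ge0}\sum_{k=0}^n\sigma^\kappa_{n,k}\,f_{n,k}\,\widehat{\psi^\kappa_{n,k}}, \qquad \sigma^\kappa_{n,k} := \frac{1}{\sqrt{1-\kappa}}\,\frac{2\sqrt\pi}{\sqrt{n+1}}.
\end{align*}
Thus $(\widehat{Z^\kappa_{n,k}},\widehat{\psi^\kappa_{n,k}},\sigma^\kappa_{n,k})_{0\le k\le n}$ is the SVD of $I_0w_\kappa\colon L^2(M,w_\kappa\,dVol_\kappa)\to L^2(\partial_+SM,d\Sigma^2)$.
\end{theorem}

Several ingredients of the proof are old. The map $\Phi$ is Beltrami's central projection, so Lemma \ref{lem:transfer} is a form of the correspondence in \cite{BCK,EMZ}. We verify it with the momentum that Noether's theorem attaches to the Killing fields. The generating function \eqref{eq:gen} is that of the Chebyshev polynomials of the second kind, written in two variables. Pairing with ridge polynomials, as in Lemma \ref{lem:ortho}, is an idea of Logan and Shepp \cite{LS}. The step we have not seen elsewhere is the integration of the generating function in Lemma \ref{lem:chord}, which allows the rest of the Euclidean theory to be deduced from one formula.

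In \cite{MM}, the range of $I_0$ is described before the SVD, with the help of a theorem of Pestov and Uhlmann \cite{PU}. Here the order is reversed, and that theorem is not needed. The operators $P_-,C_-$ and the spaces $C^\infty_{\alpha,\pm,\mp}$ in the next statement are recalled in Section \ref{sec:range}.

\begin{theorem}[{cf.\ \cite[Theorem 1]{MM}}]\label{thm:range}
Let $\kappa\in(-1,1)$. For a function $u$ on $\partial_+SM$, the following are equivalent:

(1) $u=I_0f$ for some $f\in C^\infty(M)$.

(2) $u=P_-h$ for some $h\in C^\infty_{\alpha,+,-}$.

(3) $u\in C^\infty_{\alpha,-,+}$ and $C_-u=0$.

(4) $u\in C^\infty_{\alpha,-,+}$ and $u$ is $L^2(d\Sigma^2)$-orthogonal to every $\psi^\kappa_{n,k}$ with $k<0$ or $k>n$.
\end{theorem}

\paragraph{Outline.} Section \ref{sec:prelims} relates $g_\kappa$ to the Euclidean metric. Section \ref{sec:SVD} treats the Euclidean disk and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:range} serves only for Theorem \ref{thm:range}.

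\begin{remark}[On notation]
Throughout, $\kappa$ is fixed, and we abbreviate $c=c_\kappa$, $w=w_\kappa$. Both functions are bounded above and below by positive constants on $M$. A superscript $E$, as in $I_0^E$, $\Sc_A^E$, $\V_+^E$, refers to the case $\kappa=0$.
\end{remark}

\section{Preliminaries}\label{sec:prelims}

\subsection{The changes of variables $\Phi$ and $\sk$}

The map $\Phi$ is radial, with profile $r(\rho)=(1-\kappa)\rho/(1-\kappa\rho^2)$. Since $r(1)=1$ and $r'(\rho) = (1-\kappa)(1+\kappa\rho^2)/(1-\kappa\rho^2)^2>0$, it is a diffeomorphism of $M$ fixing $\partial M$ pointwise. Its Jacobian is $rr'/\rho=(1-\kappa)^2w^3c^{-2}$.

The function $\sk$ is the argument of
\begin{align*}
    \zeta(\alpha) := e^{i\alpha}+\kappa e^{-i\alpha} = (1+\kappa)\cos\alpha+i(1-\kappa)\sin\alpha.
\end{align*}
Hence $\sk'=\operatorname{Im}(\overline\zeta\zeta')/|\zeta|^2=(1-\kappa^2)/|\zeta|^2$, that is,
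\begin{align}
    \zeta = \sqrt{(1-\kappa^2)/\sk'}\ e^{i\sk}.
    \label{eq:zeta}
\end{align}
In particular, $\sk$ is an odd diffeomorphism of $[-\pi/2,\pi/2]$. Changing variables, we see that $\U$ and $\T$ are bijections between the $L^2$ spaces below, with
\begin{align}
    \|\U F\|^2_{L^2(w\,dVol_\kappa)} = \frac{\|F\|^2_{L^2(dA)}}{1-\kappa^2}, \qquad \|\T u\|^2_{L^2(d\Sigma^2)} = \frac{\|u\|^2_{L^2(d\beta\,d\alpha)}}{1+\kappa}.
    \label{eq:unitary}
\end{align}
As $\sk$ is odd, $(\T u)\circ\Sc_A=\T(u\circ\Sc_A^E)$, so $\T\V_+^E=\V_+$.

\subsection{Geodesics and chords}

\begin{lemma}\label{lem:transfer}
The map $\Phi$ sends $\gamma_{\beta,\alpha}$ onto the Euclidean chord with fan-beam coordinates $(\beta,\sk(\alpha))$, and
\begin{align}
    I_0(w\,\U F) = \frac{1}{1-\kappa}\,\T I_0^EF
    \label{eq:transfer}
\end{align}
wherever either side is an absolutely convergent integral.
\end{lemma}

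\begin{proof}
Let $z(t)=\gamma_{\beta,\alpha}(t)$ and $\eta:=\dot z/c^2$. The unit-speed condition and the Euler--Lagrange equation of $|\dot z|^2/(2c^2)$ read
\begin{align*}
    \dot z\,\overline\eta=1, \qquad \dot\eta=-\frac{|\dot z|^2}{c^3}\,\nabla c=-\frac{2\kappa z}{c}.
\end{align*}
Therefore
\begin{align*}
    \frac{d}{dt}\left(\eta+\kappa z^2\overline\eta\right) = -\frac{2\kappa z}{c}\,(1+\kappa|z|^2)+2\kappa z\,\dot z\,\overline\eta=0,
\end{align*}
and $\eta+\kappa z^2\overline\eta$ keeps its initial value $-e^{i\beta}\zeta(\alpha)/(1+\kappa)$. With \eqref{eq:zeta}, this gives
\begin{align*}
    \frac{d}{dt}\Phi(z) = (1-\kappa)\frac{\dot z+\kappa z^2\overline{\dot z}}{(1-\kappa|z|^2)^2} &= (1-\kappa)\,w^2\left(\eta+\kappa z^2\overline\eta\right) \\
    &= \frac{(1-\kappa)\sqrt\lambda}{\sqrt{\sk'(\alpha)}}\ w^2\,e^{i(\beta+\pi+\sk(\alpha))}.
\end{align*}
So $\Phi(z(t))$ leaves $e^{i\beta}$ in the constant direction $e^{i(\beta+\pi+\sk(\alpha))}$, at a speed bounded from below. It reaches the other end of the chord exactly when $z(t)$ returns to $\partial M$. Taking the Euclidean arclength $(1-\kappa)\sqrt{\lambda/\sk'(\alpha)}\,w^2\,dt$ as variable in $I_0(w\,\U F)=\sqrt\lambda\int F(\Phi(z))\,w^2\,dt$ yields \eqref{eq:transfer}.
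\end{proof}

\section{Singular Value Decomposition of the X-ray transform}\label{sec:SVD}

\subsection{Euclidean case - Zernike polynomials}

We label a chord by $\alpha$ and by its direction $\theta:=\beta+\pi+\alpha$, so that $d\beta\,d\alpha=d\theta\,d\alpha$. The chord $(\theta,\alpha)$ is
\begin{align}
    z=e^{i\theta}(t+i\sin\alpha), \qquad |t|\le\cos\alpha.
    \label{eq:chord}
\end{align}
For each fixed $\theta$, Fubini's theorem gives
\begin{align}
    \int_MF\,dA=\int_{-\pi/2}^{\pi/2}I_0^EF(\theta,\alpha)\cos\alpha\,d\alpha.
    \label{eq:fubini}
\end{align}
By Cauchy--Schwarz, $|I_0^EF|^2\le2\cos\alpha\ I_0^E(|F|^2)$. Hence $\|I_0^EF\|^2\le4\pi\|F\|^2$, and $I_0^E$ is bounded from $L^2(dA)$ to $L^2(d\theta\,d\alpha)$.

Since $G_n(\alpha)=2i^n\sin\left((n+1)(\frac\pi2-\alpha)\right)$, the $G_n$ form an orthogonal basis of $L^2(-\frac\pi2,\frac\pi2)$, with $\|G_n\|^2=2\pi$. The map $\Sc_A^E$ is $(\theta,\alpha)\mapsto(\theta+\pi,-\alpha)$, and it multiplies $e^{ip\theta}G_n(\alpha)$ by $(-1)^{p+n}$. Keeping the $p\in\Zm$ with the parity of $n$, we find that the functions
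\begin{align}
    \psi_{n,k}=\frac1{4\pi}e^{i(n-2k)\theta}G_n(\alpha), \qquad n\ge0,\quad k\in\Zm,
    \label{eq:psi}
\end{align}
form an orthogonal basis of $\V_+^E$, with $\|\psi_{n,k}\|^2=1/4$.

For complex $a,b$ with $|a|,|b|\le1/4$, consider the affine function
\begin{align*}
    \ell(z):=1-az+b\zbar-ab=(1-az)(1+b\zbar)-ab\,(1-|z|^2).
\end{align*}
Note that it factors on $\partial M$. Expanding $1/\ell$ as a geometric series in the last term, and using $(1-X)^{-j-1}=\sum_{m\ge j}\binom mjX^{m-j}$, we recognize \eqref{eq:Z}:
\begin{align}
    \frac1{\ell(z)}=\sum_{j\ge0}\frac{(ab)^j(1-|z|^2)^j}{(1-az)^{j+1}(1+b\zbar)^{j+1}}=\sum_{0\le k\le n}Z_{n,k}(z)\,a^{n-k}b^k.
    \label{eq:gen}
\end{align}
The series converge absolutely and uniformly on $M$.

\begin{lemma}\label{lem:chord}
For $0\le k\le n$,
\begin{align}
    I_0^EZ_{n,k}=\frac{e^{i(n-2k)\theta}G_n(\alpha)}{n+1}=\frac{4\pi}{n+1}\,\psi_{n,k}.
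    \label{eq:IZ}
\end{align}
\end{lemma}

\begin{proof}
Take $a=xe^{-i\theta}$ and $b=ye^{i\theta}$. On the chord \eqref{eq:chord},
\begin{align}
    \ell=1-xy-i(x+y)\sin\alpha-(x-y)\,t,
    \label{eq:ell}
\end{align}
and at its endpoints $t=-\cos\alpha$ and $t=\cos\alpha$, the function $\ell$ equals respectively
\begin{align*}
    (1+xe^{-i\alpha})(1-ye^{i\alpha}) \qquad\text{and}\qquad (1-xe^{i\alpha})(1+ye^{-i\alpha}).
\end{align*}
These four factors and $\ell$ itself have positive real part, so we may use principal logarithms. For $x\ne y$, we obtain
\begin{align*}
    I_0^E\Big[\frac1\ell\Big]=\frac{L(x)-L(y)}{x-y}, \qquad L(x):=\log\frac{1+xe^{-i\alpha}}{1-xe^{i\alpha}}=\sum_{n\ge0}\frac{G_n(\alpha)}{n+1}\,x^{n+1}.
\end{align*}
The coefficient of $x^{n-k}y^k$ in this difference quotient is $G_n(\alpha)/(n+1)$. By \eqref{eq:gen}, it is also $e^{-i(n-2k)\theta}I_0^EZ_{n,k}$.
\end{proof}

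\begin{lemma}\label{lem:ortho}
The $Z_{n,k}$ form an orthogonal basis of $L^2(M,dA)$, with $\|Z_{n,k}\|^2=\pi/(n+1)$.
\end{lemma}

\begin{proof}
When $x=y$, the expression \eqref{eq:ell} does not depend on $t$. So the coefficient of $x^n$ in $1/\ell$, namely
\begin{align*}
    R_{n,\theta}:=\sum_{k=0}^ne^{-i(n-2k)\theta}Z_{n,k},
\end{align*}
is constant on each chord $(\theta,\alpha)$. Its integral there is $G_n(\alpha)$ by \eqref{eq:IZ}, so its value is $G_n(\alpha)/(2\cos\alpha)$. Then \eqref{eq:fubini} and \eqref{eq:IZ} give
\begin{align*}
    \sum_{k=0}^ne^{i(n-2k)\theta}\,(Z_{m,j},Z_{n,k})=(Z_{m,j},R_{n,\theta}) &= \frac12\int_{-\pi/2}^{\pi/2}I_0^EZ_{m,j}\ \overline{G_n}\,d\alpha \\
    &= \frac{\pi\,\delta_{m,n}}{n+1}\,e^{i(n-2j)\theta}.
\end{align*}
Comparing Fourier coefficients in $\theta$, we get $(Z_{m,j},Z_{n,k})=\frac\pi{n+1}\delta_{m,n}\delta_{j,k}$. In particular, the $Z_{n,k}$ with $n\le N$ are $(N+1)(N+2)/2$ independent polynomials of degree at most $N$, so they span all such polynomials. Completeness follows from the Weierstrass theorem.
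\end{proof}

\subsection{Constant curvature case - Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:unitary}, $\U$ and $\T$ are constant multiples of unitary maps. They send the bases of Lemma \ref{lem:ortho} and \eqref{eq:psi} to orthogonal bases of $L^2(M,w\,dVol_\kappa)$ and $\V_+$, with the norms \eqref{eq:norms}. By \eqref{eq:transfer}, the operator $I_0w=(1-\kappa)^{-1}\T I_0^E\,\U^{-1}$ is bounded, and \eqref{eq:IZ} becomes
\begin{align}
    I_0(wZ^\kappa_{n,k})=\frac{4\pi}{(1-\kappa)(n+1)}\,\psi^\kappa_{n,k}.
    \label{eq:IZk}
\end{align}
After normalization, the constant is
\begin{align*}
    \frac{4\pi}{(1-\kappa)(n+1)}\,\frac{\|\psi^\kappa_{n,k}\|}{\|Z^\kappa_{n,k}\|}=\frac{4\pi}{(1-\kappa)(n+1)}\,\frac{\sqrt{(1-\kappa)(n+1)}}{2\sqrt\pi}=\sigma^\kappa_{n,k}.
\end{align*}
It remains to expand $f/w$ in the basis $\widehat{Z^\kappa_{n,k}}$, where its coefficients are $(f/w,\widehat{Z^\kappa_{n,k}})_{L^2(w\,dVol_\kappa)}=f_{n,k}$, and to apply $I_0w$ term by term.
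\end{proof}

\section{Boundary operators and moment conditions - Proof of Theorem \ref{thm:range}}\label{sec:range}

Extend $\sk$ to $\Rm$ as a continuous argument of $\zeta$, so that $\sk(\alpha+\pi)=\sk(\alpha)+\pi$. By Lemma \ref{lem:transfer}, $\Sc_A$ reverses the orientation of geodesics, and the scattering relation on the torus $\partial SM=\Sm^1_\beta\times\Sm^1_\alpha$ is the involution $\Sc(\beta,\alpha)=(\beta+\pi+2\sk(\alpha),\pi-\alpha)$.

The operator $A_\pm$ extends a function $u$ from $\partial_+SM$ to $\partial SM$ by $\pm u\circ\Sc$, and $A_-^*u$ is the restriction of $u-u\circ\Sc$ to $\partial_+SM$. The operator $H_-$ multiplies the mode $e^{ij\alpha}$ by $-i\sign j$ for odd $j$, and by $0$ for even $j$. As in \cite{PU,Monard16,MM}, set
\begin{gather*}
    P_-:=A_-^*H_-A_+, \qquad C_-:=\tfrac12A_-^*H_-A_-, \\
    C^\infty_{\alpha,\pm,\mp}:=\{u\in C^\infty(\partial_+SM):\ A_\pm u\in C^\infty(\partial SM),\ u\circ\Sc_A=\mp u\}.
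\end{gather*}
The diagonalization of $P_-$ and $C_-$ in the proof below is a condensed form of \cite[\S3]{MM}.

\begin{proof}[Proof of Theorem \ref{thm:range}]
We show that each condition is equivalent to
\begin{align}
    u=\sum_{0\le k\le n}u_{n,k}\,\psi^\kappa_{n,k}, \qquad |u_{n,k}|=O\big((n+1)^{-N}\big)\ \text{ for every } N.
    \label{eq:star}
\end{align}
Use the coordinates $(\theta,\sk)$ on $\partial SM$, where now $\theta:=\beta+\pi+\sk(\alpha)$. The maps $\Sc$ and $\Sc_A$ send $(\theta,\sk)$ to $(\theta,\pi-\sk)$ and $(\theta+\pi,-\sk)$, and they preserve $\sk'$. Smooth functions on $\partial SM$ are the series with rapidly decaying coefficients in $e_{p,m}:=\sqrt{\sk'}\,e^{i(p\theta+m\sk)}$, and
\begin{align*}
    e_{p,m}\circ\Sc=(-1)^me_{p,-m}, \qquad e_{p,m}\circ\Sc_A=(-1)^pe_{p,-m}.
\end{align*}
With $(p,m)=(n-2k,n+1)$ and $k\in\Zm$, it follows that $C^\infty_{\alpha,-,+}$ and $C^\infty_{\alpha,+,-}$ consist respectively of the rapidly decaying series in
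\begin{align*}
    \psi^\kappa_{n,k}=\frac{e_{p,m}+(-1)^pe_{p,-m}}{4\pi}\quad(n\ge0), \qquad \phi_{n,k}:=\frac{e_{p,m}-(-1)^pe_{p,-m}}{4\pi}\quad(n\ge-1).
\end{align*}
By \eqref{eq:zeta}, with $\xi=e^{i\alpha}$,
\begin{align*}
    \sqrt{\sk'}\,e^{i(2q+1)\sk}=\sqrt{1-\kappa^2}\ \frac{\xi\,(\xi^2+\kappa)^q}{(1+\kappa\xi^2)^{q+1}}.
\end{align*}
For $q\ge0$ this is odd and holomorphic near $\{|\xi|\le1\}$, so it only has positive odd modes. The case $q<0$ follows by conjugation. Thus $H_-e_{p,\pm m}=-i\varepsilon_\pm e_{p,\pm m}$, where $\varepsilon_\pm:=\sign(p\pm m)$. Moreover, $A_-^*$ sends both $e_{p,m}$ and $(-1)^pe_{p,-m}$ to $4\pi\psi^\kappa_{n,k}$, with $\psi^\kappa_{-1,k}:=0$. Hence
\begin{align*}
    C_-\psi^\kappa_{n,k}=-\tfrac i2(\varepsilon_++\varepsilon_-)\,\psi^\kappa_{n,k}, \qquad P_-\phi_{n,k}=-i(\varepsilon_+-\varepsilon_-)\,\psi^\kappa_{n,k}.
\end{align*}
We have $\varepsilon_\pm=\pm1$ if $0\le k\le n$, and $\varepsilon_+=\varepsilon_-\neq0$ otherwise. Since $H_-$ is continuous on $C^\infty(\partial SM)$, these formulas apply term by term, and each of (2), (3), (4) is equivalent to \eqref{eq:star}.

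Assume (1), and write $f=w\,\U F$ with $F\in C^\infty(M)$. By \eqref{eq:transfer} and \eqref{eq:chord},
\begin{align*}
    u=\frac{\sqrt{\sk'}\cos\sk}{1-\kappa}\int_{-1}^1F\big(e^{i\theta}(r\cos\sk+i\sin\sk)\big)\,dr.
\end{align*}
The right side is smooth on all of $\partial SM$, odd under $\Sc$ and even under $\Sc_A$. So $u\in C^\infty_{\alpha,-,+}$, and Theorem \ref{thm:main} gives (4).

Conversely, assume \eqref{eq:star}. The proof of Lemma \ref{lem:ortho} shows that $R_{n,\theta}$ is a polynomial of degree at most $n$ in the variable $\operatorname{Im}(ze^{-i\theta})\in[-1,1]$, bounded by $\sup|G_n/(2\cos\alpha)|=n+1$. Markov's inequality states that $\max_{[-1,1]}|Q'|\le n^2\max_{[-1,1]}|Q|$ for polynomials $Q$ of degree at most $n$. So the derivatives of order $j$ of $R_{n,\theta}$ are bounded on $M$ by $(n+1)^{2j+1}$. The same then holds for $Z_{n,k}$, which is a Fourier coefficient of $R_{n,\theta}$ in $\theta$. Therefore $F:=\frac{1-\kappa}{4\pi}\sum(n+1)u_{n,k}Z_{n,k}$ converges in $C^\infty(M)$, and $I_0(w\,\U F)=u$ by \eqref{eq:IZk}.
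\end{proof}

\begin{remark}
In \cite[Theorem 1]{MM}, $u$ is only assumed smooth on $\partial_+SM$ and $\Sc_A$-invariant. Membership in $C^\infty_{\alpha,-,+}$, which is implicit there in the domain of $C_-$ and explicit in \cite{Monard20}, cannot be omitted from (4). Indeed, $u\equiv1$ is orthogonal to every $\psi^\kappa_{n,k}$ with $n\ne2k$, whereas $I_0f$ vanishes at $\alpha=\pm\pi/2$ for every smooth $f$.
\end{remark}

\end{document}
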